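\documentclass[a4paper,10pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\sk}{\vspace{0.1in}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\mathrm{Tr}}
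\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Iw}{\mathrm{Iw}}

\begin{document}

\title[Coleman power series and big Heegner points]
{Coleman power series and the exceptional specializations of big Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castella's derivative formula for the specialization of
Howard's big Heegner points at a weight two newform with split multiplicative
reduction at $p$. The proof stays in weight two and uses no $p$-adic $L$-function.
In Serre--Tate coordinates, the modular parametrization is a Coleman power series for
the Heegner points of $p$-power conductor, and the formula comes from its constant term.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p\geq 5$ be a prime, let $N$ be a positive integer not divisible by $p$, and consider a newform
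\[
f=\sum_{n\geq 1}a_n(f)q^n\in S_2(\Gamma_0(Np))\qquad\text{with $a_p(f)=1$.}
\]
We regard $\overline{\bQ}$ as a subfield of both $\bC$ and $\bC_p$. Choose a finite extension
$L\subset\bC_p$ of $\bQ_p$ containing the $a_n(f)$, and write $V_f$ for the two-dimensional
quotient of $\Ta_p(J_0(Np))\otimes L$ on which the Hecke algebra acts through $f$.
\sk

We also need an imaginary quadratic field $K$ in which $p=\pp\overline{\pp}$ splits, together
with an ideal $\mathfrak{N}$ such that $\cO_K/\mathfrak{N}$ is cyclic of order $N$. Here $\pp$ is
the prime singled out by $K\subset\bC_p$, and $K_\pp=\bQ_p$. Let $H$ be the Hilbert class field
of $K$, and put $h=[H:K]$ and $u=|\cO_K^\times|/2$. For $A=\bC/\cO_K$, the pair
$(A,A[\mathfrak{Np}])$ is a Heegner point $x_0\in X_0(Np)(H)$. We write $\kappa_f\in H^1(K,V_f)$
for the corestriction of the Kummer class of $(x_0)-(\infty)$.
\sk

Let $K_\infty=\bigcup_nK_n$ be the anticyclotomic $\bZ_p$-extension of $K$, and let $\gamma$ be a
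topological generator of $\Gamma_\infty=\Gal(K_\infty/K)$. Suppose that $V_f$ is residually
absolutely irreducible. Then Howard \cite{How} attaches to the Hida family through $f$ a Galois
representation $\mathbf{T}^\dagger$ and a norm-compatible system of \emph{big Heegner points}
$\mathfrak{Z}_n\in H^1(K_n,\mathbf{T}^\dagger)$. Applying the specialization map
$\nu_f:\mathbf{T}^\dagger\to V_f$ and localizing at $\pp$, one obtains a system
\[
\cZ_{\pp,f,\infty}=\{\cZ_{\pp,f,n}\}_{n\geq 0},\qquad
\cZ_{\pp,f,n}:=\loc_\pp(\nu_f(\mathfrak{Z}_n)).
\]
Castella \cite{Cas18} showed that its bottom class vanishes, and expressed its derivative in
terms of $\kappa_f$. The purpose of this note is to give an elementary proof of his result.
\sk

The derivative is defined as follows. Let $\rec_\pp:K_\pp^\times\to\Gal(K^{\rm ab}/K)$ be the
reciprocity map, in its arithmetic normalization, and let $\ell:\Gamma_\infty\to\bQ_p$ be the
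continuous homomorphism such that
\begin{equation}\label{eq:ell}
\ell(\rec_\pp(a))=u\log_p(a)\qquad\text{for all $a\in\bZ_p^\times$.}
\end{equation}
A norm-compatible system $\cZ_\infty$ of local classes with $\cZ_0=0$ is uniquely of the form
$(\gamma-1)\cZ'_{\gamma,\infty}$ (Lemma~\ref{lem:divide}), and we put
$\cZ_0':=\ell(\gamma)\cdot\cZ'_{\gamma,0}$. Finally, write $\pp^h=\pi_\pp\cO_K$ and
$\varpi_\pp=\pi_\pp/\overline{\pi}_\pp$, and set
\[
\sL_\pp(\chi_K):=\frac{\log_p(\varpi_\pp)}{\ord_p(\varpi_\pp)},\qquad
\sL_\pp(f,K):=\sL_p(f)-\sL_\pp(\chi_K),
\]
where $\log_p(p)=0$ and $\sL_p(f)$ is the $\sL$-invariant of Mazur--Tate--Teitelbaum \cite{MTT}.

\begin{mainthm}[Castella]
We have $\cZ_{\pp,f,0}=0$, and in $H^1(K_\pp,V_f)$
\[
\cZ'_{\pp,f,0}=\sL_\pp(f,K)\cdot\loc_\pp(\kappa_f).
\]
\end{mainthm}

This is \cite[Thm.~3.11]{Cas18}, and Theorem~\ref{main} below. We do not need two of the standing
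assumptions of \cite[\S3]{Cas18}: that $p\nmid h$, and that the residual representation ramifies
at the primes dividing both $N$ and the discriminant of $K$. Residual irreducibility is assumed
only because Howard's construction assumes it.

\begin{introrem}
In \cite[Lemma~3.10]{Cas18} (we refer to the arXiv version), $\cZ'_{\gamma,0}$ is divided by
$\log_p\eta(\gamma)$, for an unspecified coordinate $\eta$ on $\Gamma_\infty$. Replacing $\gamma$
by $\gamma^a$ divides $\cZ'_{\gamma,0}$ by $a$, so one must multiply instead to get the
independence of $\gamma$ asserted there. One must also fix $\eta$, and this is the role of
\eqref{eq:ell}: for $u=1$ and $p\nmid h$ we have $\ell=\log_p\circ\,\eta$, with $\eta$ the inverse
of $\rec_\pp:1+p\bZ_p\simeq\Gamma_\infty$. Since the theorem determines $\cZ'_{\gamma,0}$ itself,
it gives the exact constant for any other normalization.
\end{introrem}

\begin{introrem}
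We know of two earlier proofs. The one in \cite{Cas18} extends the $p$-adic Gross--Zagier formula
of \cite{BDP} to semistable reduction. It combines this with the two-variable explicit reciprocity
law of \cite{Cas20} and the Greenberg--Stevens formula \cite{GS} for $\sL_p(f)$. The other is due
to Molina \cite{Mol}, who adapts the method of Spie\ss\ \cite{Spi}, based on the cohomology of
$S$-arithmetic groups. It produces an automorphic $\sL$-invariant, and a separate theorem is
needed to identify this with the geometric one. Molina's method also works over totally real
fields and leads to an identity of global classes (see \cite{Dis} and \cite[Thm.~2.1]{Cas24});
we do not treat these extensions.
\end{introrem}

\begin{introrem}
In \cite[Remark~3]{Cas18} it is asked why $\sL_\pp(\chi_K)$ occurs in the formula. In our proof it
is the slope of the line of universal norms from $K_\infty$ in the plane $H^1(K_\pp,L(1))$. The
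derivative comes from that line, whereas the kernel of $H^1(K_\pp,L(1))\to H^1(K_\pp,V_f)$ has
slope $\sL_p(f)$.
\end{introrem}

Here is the proof in outline, for $f$ attached to an elliptic curve. Through Tate's
uniformization, a fixed multiple of the Heegner points over the fields $K_n$ becomes a
norm-compatible system of local units $z_n$ with $z_0=1$. Hence $z_n=w_n^{\gamma-1}$ for a
norm-compatible system $(w_n)$. The class we want is $w_0$, and being a universal norm, it is
determined by its valuation. Now the Coleman power series of $(z_n)$ can be written in two ways.
It is a product of Serre--Tate expansions of the modular parametrization, so its constant term
is a multiple of the classical Heegner point. It is also obtained by applying $\gamma-1$ to the
series of $(w_n)$, so its constant term records the valuation of $w_0$. The theorem follows by
comparing the two.
\sk

The second of these computations is Solomon's \cite{Sol}, who made it for cyclotomic units; see
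\cite{Ble,BH} for elliptic units. Kobayashi's elementary proof of the Mazur--Tate--Teitelbaum
conjecture \cite{Kob06} combines the same device with Tate's uniformization, and is the closest
model for our argument. Serre--Tate coordinates of CM points of $p$-power conductor are used to
study Heegner classes in \cite{CH,Kob23}. In \cite[\S2]{Cas24} the Coleman map is applied to the
classes considered here to recover a $p$-adic $L$-function, while the derivative formula is quoted
from \cite{Mol}. What we add is the observation that, for toric reduction, the modular
parametrization is itself a power series to which Solomon's computation applies.

\section{Preliminaries}

This section collects standard facts about $f$, the tower $K_\infty/K$, and Heegner points. For a
finite extension $k/\bQ_p$, we identify $H^1(k,\bZ_p(1))$ with the $p$-adic completion of
$k^\times$. Thus $(\ord_p,\log_p)$ identifies $H^1(\bQ_p,L(1))$ with $L^2$.

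\subsection{Toric reduction}

Let $B/\bQ$ be the quotient of $J_0(Np)$ attached to $f$, let $d=\dim B$, and let
$\Kum_f:B(k)\to H^1(k,V_f)$ be the Kummer map. Since $f$ is new at $p$ and $a_p(f)=1$, the N\'eron
model $\mathcal{B}/\bZ_p$ has split toric reduction, and $B_{/\bQ_p}$ is the quotient of
$\mathbf{G}_m^d$ by a period lattice (see \cite[Ch.~II]{MTT}). This has two consequences.

First, there is an exact sequence of $G_{\bQ_p}$-modules
\[
0\longrightarrow L(1)\overset{\jmath}\longrightarrow V_f\longrightarrow L\longrightarrow 0.
\]
Its class $q_f\in H^1(\bQ_p,L(1))$ spans the $f$-component of the period lattice. One has
$\ord_p(q_f)\neq 0$, and by definition $\sL_p(f)=\log_p(q_f)/\ord_p(q_f)$ (see also
\cite[\S3]{GS}). Hence $H^0(\bQ_p,V_f)=0$, and the kernel of
$\jmath:H^1(\bQ_p,L(1))\to H^1(\bQ_p,V_f)$ is the kernel of the linear form
\begin{equation}\label{eq:logf}
\log_f:=\log_p-\sL_p(f)\cdot\ord_p.
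\end{equation}

Second, the formal group $\hat{B}$ of $\mathcal{B}$ is $\hat{\mathbf{G}}_m^d$ over $\bZ_p$. A point
$P$ of $\hat{B}$ thus has coordinates $P^{(1)},\dots,P^{(d)}$, which are principal units. The map
$\bZ_p(1)^d=\Ta_p(\hat{B})\to V_f$ lands in $L(1)$, so it is given by scalars
$\lambda_1,\dots,\lambda_d\in L$. By functoriality of Kummer maps,
\begin{equation}\label{eq:kummer}
\Kum_f(P)=\sum_{i=1}^d\lambda_i\cdot\jmath(P^{(i)})
\end{equation}
for every point $P$ of $\hat{B}$ over a finite extension of $\bQ_p$.

\subsection{The anticyclotomic tower}

For $s\geq 0$, let $H_{p^s}$ be the ring class field of the order $\cO_{p^s}=\bZ+p^s\cO_K$, and put
$\cG=\Gal(H_{p^\infty}/K)$. By class field theory, $[H_p:H]=(p-1)/u$, and for $s\geq 1$ the map
$\rec_\pp$ takes $1+p^s\bZ_p$ isomorphically onto $\Gal(H_{p^\infty}/H_{p^s})$. The kernel $\Delta$
of $\cG\to\Gamma_\infty$ is the torsion subgroup of $\cG$. So if $p^\delta$ is the index in
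$\Gamma_\infty$ of the inertia group at $\pp$, restriction gives
\begin{equation}\label{eq:Delta}
\Delta\simeq\Gal(H_{p^{n+1}}/K_{n+\delta})\qquad\text{for all $n\geq 0$.}
\end{equation}
If $p\nmid h$, then $\delta=0$ and $\pp$ is totally ramified in $K_\infty$.

For a finite free $\bZ_p$-module $\cT$ with a continuous action of $G_{\bQ_p}$, put
\[
H^1_\Iw(K_{\infty,\pp},\cT):=\varprojlim_n\bigoplus_{v\mid\pp}H^1(K_{n,v},\cT),
\]
and define $H^1_\Iw(K_{\infty,\pp},\cT[1/p])$ by inverting $p$. We use the natural action of
$\Gamma_\infty$, for which Kummer maps are equivariant.

\begin{lem}\label{lem:divide}
Suppose that $H^0(\bQ_p,\cT)=0$. Every $\cZ_\infty\in H^1_\Iw(K_{\infty,\pp},\cT)$ with $\cZ_0=0$
equals $(\gamma-1)\cZ'_{\gamma,\infty}$ for a unique $\cZ'_{\gamma,\infty}$. The same holds for
$\cT[1/p]$.
\end{lem}

\begin{proof}
Multiplication by $\gamma-1$ on $\cT\otimes\bZ_p[[\Gamma_\infty]]$ is injective with cokernel
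$\cT$. By Shapiro's lemma, the resulting exact sequence in cohomology reads
\[
H^0(\bQ_p,\cT)\longrightarrow H^1_\Iw(K_{\infty,\pp},\cT)\xrightarrow{\gamma-1}
H^1_\Iw(K_{\infty,\pp},\cT)\longrightarrow H^1(\bQ_p,\cT).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:univ}
If $w\in H^1_\Iw(K_{\infty,\pp},\bZ_p(1))$, then $\log_p(w_0)=\sL_\pp(\chi_K)\cdot\ord_p(w_0)$.
\end{lem}

\begin{proof}
The element $\pi_\pp$ is a unit away from $\pp$, and $K_\infty/K$ is unramified away from $p$.
Hence global reciprocity gives $\rec_\pp(\pi_\pp)\rec_{\overline{\pp}}(\pi_\pp)=1$ in
$\Gamma_\infty$. Complex conjugation acts on $\Gamma_\infty$ by inversion, so
$\rec_{\overline{\pp}}(\pi_\pp)=\rec_\pp(\overline{\pi}_\pp)^{-1}$. Thus $\rec_\pp(\varpi_\pp)=1$
in $\Gamma_\infty$, and with \eqref{eq:ell} this shows that
\[
\ell\circ\rec_\pp=u\cdot(\log_p-\sL_\pp(\chi_K)\cdot\ord_p).
\]
The left-hand side kills $w_0$, which is a local norm from every $K_n$.
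\end{proof}

\subsection{Heegner points}\label{sec:heegner}

For $s\geq 0$, put $E_s=\bC/\cO_{p^s}$ and $\fn_s=E_s[\mathfrak{N}\cap\cO_{p^s}]$. For $s\geq 1$, let
$\psi_s:E_s\to E_{s-1}$ be the natural $p$-isogeny, which takes $\fn_s$ to $\fn_{s-1}$, and let
$C_s$ be its kernel. Put $C_0=E_0[\pp]$. We obtain points
\[
x_s=(E_s,\fn_s,C_s)\in X_0(Np)(H_{p^s}).
\]
The group $E_s[p]$ is free of rank one over $\cO_{p^s}/p\cO_{p^s}$. This ring is
$\bF_p\times\bF_p$ for $s=0$, and $\bF_p[\epsilon]/(\epsilon^2)$ for $s\geq 1$. So the
$\cO_{p^s}$-stable subgroups of order $p$ are $E_0[\pp]$ and $E_0[\overline{\pp}]$ for $s=0$, and
$C_s$ alone for $s\geq 1$.

Let $\Phi:X_0(Np)\to B$ send $x$ to the class of $(x)-(\infty)$. Over a finite extension of
$\bQ_p$, the points of $\hat{B}$ have finite index among those of $B$. We may therefore fix an
integer $M>0$, divisible by $u$, such that all conjugates of $M\Phi(x_0)$ over $K$ lie in
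$\hat{B}$. Set
\[
y_s=M\Phi(x_s),\qquad y_K=\Tr_{H/K}(y_0),\qquad z_n=\Tr_{H_{p^{n+1}}/K_n}(y_{n+1}).
\]
Then $\Kum_f(y_K)=M\kappa_f$. The following norm relations are well known (cf.~\cite[\S2]{BD}).

\begin{lem}\label{lem:norm}
For $s\geq 1$ we have $\Tr_{H_{p^{s+1}}/H_{p^s}}(y_{s+1})=y_s$, so the $z_n$ are trace-compatible.
Moreover, $z_0=0$.
\end{lem}

\begin{proof}
The divisor $U_px_s$ is the sum of the points $(E_s/D,\fn_s,E_s[p]/D)$ over the subgroups
$D\neq C_s$ of order $p$. The subgroup generated by $1/p$ gives $x_{s+1}$. The group
$(\cO_{p^s}/p\cO_{p^s})^\times/\bF_p^\times$ permutes simply transitively those $D$ that are not
$\cO_{p^s}$-stable. By the theory of complex multiplication, it acts on the corresponding points
through its surjection onto $\Gal(H_{p^{s+1}}/H_{p^s})$, whose kernel is
$\cO_{p^s}^\times/\{\pm1\}$. Hence
\[
U_px_s=\Tr_{H_{p^{s+1}}/H_{p^s}}(x_{s+1})\quad(s\geq 1),\qquad
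U_px_0=u\cdot\Tr_{H_p/H}(x_1)+x_0^\sigma,
\]
where the last term, with $\sigma\in\Gal(H/K)$, comes from $D=E_0[\overline{\pp}]$. Now
$U_p(\infty)=p(\infty)$, and $U_p=1$ on $B$. Applying $\Phi$ thus gives the first claim, and, after
taking the trace to $K$, that $u\cdot\Tr_{H_p/K}\Phi(x_1)=0$.
\end{proof}

\section{Two power series}

In this section we carry out the two computations described in the Introduction. Let
$W\subset\bC_p$ be the ring of Witt vectors of $\overline{\bF}_p$, and let $F=W[1/p]$. Fix primitive
$p^s$-th roots of unity $\zeta_s$ with $\zeta_{s+1}^p=\zeta_s$; in particular $\zeta_0=1$. Let
$\varphi$ be a continuous automorphism of $\bC_p$ that fixes every $\zeta_s$ and induces
$x\mapsto x^p$ on $\overline{\bF}_p$.

\subsection{Serre--Tate expansions}

For an ordinary elliptic curve $\bar{E}/\overline{\bF}_p$, write
$\Ta_p(\bar{E})=\varprojlim_n\bar{E}[p^n](\overline{\bF}_p)$, a free $\bZ_p$-module of rank one. We
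use the following form of \cite[Thm.~2.1]{Katz}.

\begin{thm}[Serre--Tate]\label{thm:ST}
Let $R$ be a complete noetherian local ring with residue field $\overline{\bF}_p$. There is a
canonical bijection $E\mapsto q_E$, compatible with base change, from isomorphism classes of lifts
of $\bar{E}$ to $R$ onto $\bZ_p$-bilinear forms
$\Ta_p(\bar{E})\times\Ta_p(\bar{E})\to 1+\mathfrak{m}_R$. If $\psi:E\to E'$ is an isogeny over $R$
with dual $\psi^\vee$, then
\begin{equation}\label{eq:ST}
q_{E'}(\psi e,e')=q_E(e,\psi^\vee e').
\end{equation}
\end{thm}

\begin{prop}\label{prop:series}
Let $\sigma\in\cG$. The points $y_s^\sigma$ lie in $\hat{B}$, and there is a point $g_\sigma$ of
$\hat{B}$ over $W[[T]]$ such that
\[
g_\sigma(\zeta_s-1)=\varphi^s(y_s^\sigma)\qquad\text{for all $s\geq 0$.}
\]
\end{prop}

Note that $s=0$ is included. This is what ties the tower to the Heegner point of conductor one.

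\begin{proof}
Extend $\sigma$ to $\overline{\bQ}$, replace the objects of \S\ref{sec:heegner} by their conjugates
under $\sigma$, and drop $\sigma$ from the notation. Since $p$ splits in $K$, each $E_s$ has good
ordinary reduction $\bar{E}_s$ over a finite extension of $F$. The connected part of $E_s[p]$ is
$\cO_{p^s}$-stable of order $p$, so it equals $C_s$ if $s\geq 1$. This also holds for $s=0$:
as $\sigma$ fixes $K$, the endomorphism $\overline{\pi}_\pp$ acts by a unit on the tangent space of
$E_0$, so $E_0[\overline{\pp}]$ is \'etale.

Thus each $\psi_s$ has purely inseparable reduction, and we may choose generators $e_s$ of
$\Ta_p(\bar{E}_s)$ with $\psi_se_s=e_{s-1}$. Put $t_s=q_{E_s}(e_s,e_s)$. Since
$\psi_s^\vee e_{s-1}=pe_s$, equation \eqref{eq:ST} gives $t_{s-1}=t_s^p$. It also gives
$t_0^\alpha=t_0^\beta$, where $\alpha,\beta\in\bZ_p$ are the scalars by which $\pi_\pp$ and its dual
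$\overline{\pi}_\pp$ act on $\Ta_p(\bar{E}_0)$. Exactly one of $\alpha,\beta$ is a unit, so $t_0=1$.
Therefore there is an $a\in\bZ_p$ such that
\[
t_s=\zeta_s^a\qquad\text{for all $s\geq 0$.}
\]

The reduction of $\psi_1\circ\cdots\circ\psi_s$ is the $p^s$-power Frobenius followed by an
isomorphism. This isomorphism identifies the conjugate of $(\bar{E}_s,\bar{\fn}_s,e_s)$ under
$\varphi^s$ with $(\bar{E}_0,\bar{\fn}_0,e_0)$. By transport of structure, $\varphi^s(E_s)$ is then
the lift of $\bar{E}_0$ with $q(e_0,e_0)=\varphi^s(t_s)=\zeta_s^a$.

Let $\mathcal{E}$ be the lift of $\bar{E}_0$ to $W[[T]]$ with $q_{\mathcal{E}}(e_0,e_0)=(1+T)^a$.
Equip it with the unique lift of $\bar{\fn}_0$ and with the connected part of $\mathcal{E}[p]$. This
defines a $W[[T]]$-point $\mathbf{x}$ of the Deligne--Rapoport model of $X_0(Np)$ over $\bZ_p$, and
we have just shown that its value at $T=\zeta_s-1$ is $\varphi^s(x_s)$. The point $\mathbf{x}$
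avoids the supersingular points of the special fiber, and their complement is smooth over $\bZ_p$
\cite[VI.6.9]{DR}. By the N\'eron mapping property, $\Phi$ extends to a morphism from this
complement to $\mathcal{B}$. The point
\[
g_\sigma:=M\Phi(\mathbf{x})\in\mathcal{B}(W[[T]])
\]
then has the required values. Since $g_\sigma(0)=y_0$ reduces to zero, $g_\sigma$ lies in
$\hat{B}$. Hence so do its values, and so do the points $y_s$.
\end{proof}

\subsection{Coleman power series}

We recall \cite[Thm.~A]{Col}, for the group $\hat{\mathbf{G}}_m$ and the complete unramified
extension $F$ of $\bQ_p$.

\begin{thm}[Coleman]\label{thm:Col}
Let $v_s\in F(\zeta_s)^\times$, for $s\geq 1$, be a norm-compatible sequence, and let $r$ be the
common normalized valuation of its terms. There is a series $P\in T^rW[[T]]^\times$ with
$P(\zeta_s-1)=\varphi^s(v_s)$ for all $s\geq 1$.
\end{thm}

Let $k_0/\bQ_p$ be finite and unramified, and let $k_\infty=\bigcup_nk_n$ be a totally ramified
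$\bZ_p$-extension of $k_0$ that is abelian over $\bQ_p$. By the local Kronecker--Weber theorem,
$k_\infty\subset F(\mu_{p^\infty})$. Restriction maps $\Gal(F(\mu_{p^\infty})/F)=\bZ_p^\times$ onto
$\Gal(k_\infty/k_0)$ with kernel $\mu_{p-1}$. We write $\tau_b$ for the image of $b$; it is also the
image of $b^{-1}$ under the reciprocity map of $\bQ_p$. The next lemma is a version of
\cite[Thm.~3.1]{Sol}; compare \cite[Prop.~2.2]{Kob06}.

\begin{lem}\label{lem:solomon}
Let $w\in\varprojlim_nH^1(k_n,\bZ_p(1))$ and $b\in 1+p\bZ_p$, so that $w_n^{\tau_b-1}$ is a
principal unit of $k_n$. If $g\in W[[T]]$ satisfies
$g(\zeta_{n+1}-1)=\varphi^{n+1}(w_n^{\tau_b-1})$ for all $n\geq 0$, then
\[
g(0)=b^{(p-1)\ord_p(w_0)}.
\]
\end{lem}

\begin{proof}
By compactness, there is a norm-compatible sequence of uniformizers $\pi_n\in k_n$. Write
$w_n=\pi_n^mv_n$, where $m=\ord_p(w_0)\in\bZ_p$ and the $v_n$ are norm-compatible principal units.
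We have $k_n\subset F(\zeta_{n+1})$ with ramification index $p-1$, and
$\Gal(F(\zeta_{n+2})/F(\zeta_{n+1}))\simeq\Gal(k_{n+1}/k_n)$. So Theorem~\ref{thm:Col} applies to
$(\pi_n)$ and $(v_n)$, with $s=n+1$, and gives series $P\in T^{p-1}W[[T]]^\times$ and
$Q\in W[[T]]^\times$. Consider
\[
\left(\frac{P((1+T)^b-1)}{P(T)}\right)^{m}\cdot\frac{Q((1+T)^b-1)}{Q(T)}.
\]
The two quotients lie in $W[[T]]$ and have constant terms $b^{p-1}$ and $1$. In particular, the
first lies in $1+(p,T)$, so its $m$-th power is defined. The product agrees with $g$ at every
$\zeta_{n+1}-1$, hence equals $g$ by the Weierstrass preparation theorem. Now put $T=0$.
\end{proof}

\section{Main result}

We now identify the specialization of Howard's classes with the points $z_n$, and compute their
derivative.

\subsection{Big Heegner points in weight two}

We recall the definitions from \cite[\S\S2.1--2.2]{How}. Let $J_r$ be the Jacobian of the modular
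curve of level $\Gamma_0(N)\cap\Gamma_1(p^r)$. The module $\mathbf{T}^\dagger$ is a quotient of the
ordinary part of $\varprojlim_r\Ta_p(J_r)\otimes\cO_L$, twisted by a character $\Theta^{-1}$. The
class $\mathfrak{X}_c\in H^1(H_c,\mathbf{T}^\dagger)$ is the image of
$\varprojlim_rU_p^{-r}\mathfrak{X}_{c,r}$. To define $\mathfrak{X}_{c,r}$, one applies Hida's
projector $e^{\rm ord}$ and an idempotent for the diamond operators to a CM point $h_{c,r}$, takes
the twisted trace from $H_{cp^r}$ to $H_c$, and passes to the Kummer class. Finally, as in
\cite[\S3.1]{Cas18},
\[
\mathfrak{Z}_n=U_p^{-n}\cdot{\rm Cor}_{H_{p^{n+1}}/K_n}(\mathfrak{X}_{p^{n+1}}).
\]
The specialization $\nu_f:\mathbf{T}^\dagger\to V_f$ is induced by the projection to the layer
$r=1$, followed by the Albanese map $J_1\to J_0(Np)$.

\begin{lem}\label{lem:spec}
For all $n\geq 0$ we have $M\cdot\nu_f(\mathfrak{Z}_n)=\Kum_f(z_n)$.
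\end{lem}

\begin{proof}
Under $\nu_f$, the character $\Theta$, the operator $U_p$ and both idempotents become $1$. For
$c=p^{s-1}$, the point $h_{c,1}$ is by definition $(E_s,\fn_s)$ together with a generator of $C_s$,
so it lies above $x_s$. Since $U_p(\infty)=p(\infty)$ on $X_0(Np)$, the divisors $(x_s)$ and
$(x_s)-(\infty)$ have the same image under $e^{\rm ord}$. Therefore
\[
M\cdot\nu_f(\mathfrak{X}_{p^{n+1}})=\Kum_f\bigl(\Tr_{H_{p^{n+2}}/H_{p^{n+1}}}(y_{n+2})\bigr)
=\Kum_f(y_{n+1})
\]
by Lemma~\ref{lem:norm}, and it remains to corestrict to $K_n$.
\end{proof}

\subsection{Exceptional zero formula}

By Proposition~\ref{prop:series}, the point $z_n$ lies in $\hat{B}$ at every prime above $\pp$. By
Lemma~\ref{lem:norm}, for each $1\leq i\leq d$ the coordinates $z_n^{(i)}$ form an element of
$H^1_\Iw(K_{\infty,\pp},\bZ_p(1))$ with trivial bottom class. So Lemma~\ref{lem:divide} provides
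$w^{(i)}\in H^1_\Iw(K_{\infty,\pp},\bZ_p(1))$ with
\begin{equation}\label{eq:w}
z_n^{(i)}=(w_n^{(i)})^{\gamma-1}\qquad\text{for all $n\geq 0$.}
\end{equation}

\begin{prop}\label{prop:ord}
For each $i$ we have $\ell(\gamma)\cdot\ord_p(w_0^{(i)})=-\log_p(y_K^{(i)})$.
\end{prop}

\begin{proof}
Write $w=w^{(i)}$. Let $S\subset\cG$ be the preimage of $\{1,\gamma,\dots,\gamma^{p^\delta-1}\}$, so
that $S=\Delta$ if $p\nmid h$, and put
\[
g=\prod_{\sigma\in S}g_\sigma^{(i)}\in W[[T]].
\]
We compute $g(0)$ in two ways. By \eqref{eq:Delta}, the set $S$ maps bijectively onto
$\Gal(H_p/K)$. So Proposition~\ref{prop:series} with $s=0$ gives
\begin{equation}\label{eq:first}
g(0)=(y_K^{(i)})^{(p-1)/u}.
\end{equation}

Next, let $v$ be the place of $K_\infty$ given by $\overline{\bQ}\subset\bC_p$, and put
$k_n=K_{n+\delta,v}$. Write $\gamma^{p^\delta}=\rec_\pp(b)^{-1}=\tau_b$ with $b\in 1+p\bZ_p$, so that
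$p^\delta\ell(\gamma)=-u\log_p(b)$. By \eqref{eq:Delta},
\[
\sum_{\sigma\in S}y_{n+1}^\sigma=(1+\gamma+\cdots+\gamma^{p^\delta-1})z_{n+\delta},
\]
and by \eqref{eq:w} the $i$-th coordinate of this point at $v$ is $w_{n+\delta,v}^{\tau_b-1}$.
Proposition~\ref{prop:series} with $s=n+1$ thus shows that
$g(\zeta_{n+1}-1)=\varphi^{n+1}(w_{n+\delta,v}^{\tau_b-1})$, and Lemma~\ref{lem:solomon} gives
\begin{equation}\label{eq:second}
g(0)=b^{(p-1)\ord_p(w_{\delta,v})}.
\end{equation}

Taking logarithms in \eqref{eq:first} and \eqref{eq:second}, we get
$\log_p(y_K^{(i)})=-\ell(\gamma)\cdot p^\delta\ord_p(w_{\delta,v})$. If $\delta=0$, this is the
claim. In general, $w_\delta$ has the same valuation at all primes above $\pp$, because
$w_\delta^{\gamma-1}$ is a unit. As $K_\delta/K$ is unramified at $\pp$, its norm $w_0$ has
valuation $p^\delta\ord_p(w_{\delta,v})$.
\end{proof}

\begin{thm}\label{main}
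With the notation of the Introduction, $\cZ_{\pp,f,0}=0$ and
\[
\cZ'_{\pp,f,0}=\sL_\pp(f,K)\cdot\loc_\pp(\kappa_f).
\]
\end{thm}

\begin{proof}
The vanishing follows from Lemmas~\ref{lem:spec} and~\ref{lem:norm}. By Lemma~\ref{lem:spec},
\eqref{eq:kummer} and \eqref{eq:w}, we have
$M\cdot\cZ_{\pp,f,\infty}=(\gamma-1)\sum_i\lambda_i\cdot\jmath(w^{(i)})$. The uniqueness in
Lemma~\ref{lem:divide} then gives the first of the equalities
\[
M\cdot\cZ'_{\pp,f,0}=\sum_i\lambda_i\cdot\ell(\gamma)\,\jmath(w_0^{(i)}),\qquad
M\cdot\loc_\pp(\kappa_f)=\sum_i\lambda_i\cdot\jmath(y_K^{(i)}),
\]
and the second is \eqref{eq:kummer}. For each $i$, Lemma~\ref{lem:univ} and
Proposition~\ref{prop:ord} show that the linear form \eqref{eq:logf} satisfies
\[
\ell(\gamma)\log_f(w_0^{(i)})
=(\sL_\pp(\chi_K)-\sL_p(f))\cdot\ell(\gamma)\,\ord_p(w_0^{(i)})
=\sL_\pp(f,K)\cdot\log_f(y_K^{(i)}),
\]
where we used that $\log_f=\log_p$ on units. Since $\log_f$ and $\jmath$ have the same kernel, it
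follows that $\ell(\gamma)\,\jmath(w_0^{(i)})=\sL_\pp(f,K)\cdot\jmath(y_K^{(i)})$. Multiplying by
$\lambda_i/M$ and summing over $i$ proves the theorem.
\end{proof}

\begin{rem}
In \cite{Cas18}, the system $\cZ_{\pp,f,\infty}$ is viewed as having coefficients in
$\mathscr{F}^+V_f=L(1)$. In our notation it is then $M^{-1}\sum_i\lambda_iz^{(i)}$. Its bottom class
therefore vanishes already in the two-dimensional space $H^1(K_\pp,\mathscr{F}^+V_f)$, and
Proposition~\ref{prop:ord} and Lemma~\ref{lem:univ} give both coordinates of its derivative there.
\end{rem}

\end{document}
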